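\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scrl}{\mathscr{L}}
\newcommand{\scrk}{\mathscr{K}}
\newcommand{\scrm}{\mathscr{M}}
\newcommand{\scrp}{\mathscr{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hlconv}{\xrightarrow{\mathbb{M}_0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ass}[thm]{Assumption}
\allowdisplaybreaks

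\title{Large deviations of extremes in heavy-tailed branching random walk with an arbitrary supercritical genealogy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a supercritical branching random walk on the real line, generated by an arbitrary finite point process. We prove that its extremal process has a large deviation limit measure, the same on all scales, if and only if the progeny mean is finite and the generating point process is regularly varying. This removes the Kesten--Stigum condition, and the independence of genealogy and displacements, from a theorem of Bhattacharya. The limit measure is unchanged, but the rate and the range of scales are given by the iterates of the progeny generating function. For infinite progeny mean and i.i.d.\ regularly varying displacements, we find the rate, decide on which scales a limit measure exists, and determine all possible limits.
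\end{abstract}

\section{Introduction}

A branching random walk (BRW) on the real line is built from a point process
\[
\scrl=\sum_{i=1}^Z\delta_{X_i}.
\]
Generation $0$ consists of one particle at the origin. Every particle $\su$ carries an independent copy $\scrl_\su$ of $\scrl$, whose atoms are the displacements of the children of $\su$ from their parent. We write $|\sv|$, $X(\sv)$ and $S(\sv)$ for the generation, displacement and position of a particle $\sv$. The generation sizes $(Z_n)$ form a Galton--Watson process with progeny generating function $f(s)=\E (s^Z)$. We make one standing assumption.

\begin{ass}\label{ass:gw}
$Z<\infty$ almost surely, and $\mu:=\E(Z)\in(1,\infty]$.
\end{ass}

Let $\cS$ be the survival event, $p_e=1-\prob(\cS)<1$, and $\prob^*=\prob(\,\cdot\mid\cS)$. Put $M_n=\max_{|\sv|=n}S(\sv)$ and $R_n=\max_{|\sv|=n}|S(\sv)|$, with $M_n=-\infty$ and $R_n=0$ if $Z_n=0$.

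\subsubsection*{Scope of the article}

We call a positive sequence $(\gamma_n)$ a \emph{large deviation scale} if $R_n/\gamma_n\to0$ in probability. These are exactly the sequences for which the extremal process
\[
\N_n=\sum_{|\sv|=n}\delta_{S(\sv)/\gamma_n}
\]
converges to the null measure away from the origin. The problem is to find $r_n$ such that $r_n\prob^*(\N_n\in\cdot)$ has a non-zero limit, and to identify that limit.

Bhattacharya \cite{B} solved this problem when $Z$ is independent of $(X_i)$, the $X_i$ are identically distributed and jointly regularly varying, and the Kesten--Stigum condition $\E(Z\log_+Z)<\infty$ holds. There $r_n^{-1}=\mu^n\prob(|X_1|>\gamma_n)$. In \cite[Section~2.4]{B} it is asked what happens if the Kesten--Stigum condition fails, and what happens if $\mu=\infty$. We answer both questions, and we give a necessary and sufficient condition for a theorem of this type to hold (Theorem~\ref{thm:main}).

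The rate is expressed through
\[
h(s)=1-f(1-s),\qquad h_n(s)=\E\big[1-(1-s)^{Z_n}\big],\qquad 0\le s\le1 .
\]
Thus $h_n$ is the $n$-th iterate of $h=h_1$. We set $h_n(s)=h_n(1)$ for $s>1$.

\subsubsection*{Outline of the paper}

Subsections~\ref{sub:max} and \ref{sub:pp} describe the results for i.i.d.\ displacements, and Subsection~\ref{sub:lit} discusses earlier work. The general results are stated in Section~\ref{sec:main}. Section~\ref{sec:proof} derives the main theorem from auxiliary results, which are proved in Section~\ref{sec:aux}. Section~\ref{sec:other} contains the remaining proofs.

\subsection{Large deviations for the maximum position: i.i.d.\ displacements}\label{sub:max}

For the maximum, one formula holds for every progeny law and at every level. Let $\zeta=\sum_{l\ge0}\mu^{-l}\prob(Z_l>0)$, so that $\zeta=1$ if $\mu=\infty$.

\begin{thm}\label{thm:max}
Let the $X_i$ be i.i.d.\ and independent of $Z$. Suppose that $\prob(X_1>x)$ is regularly varying with index $-\alpha<0$ and that $\prob(X_1<-x)\log x\to0$ as $x\to\infty$. Then
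\[
\lim_{n\to\infty}\ \sup_{x\in\R}\ \bigg|\frac{\prob(M_n>x)}{h_n\big(\zeta\,\prob(X_1>x)\big)}-1\bigg|=0 .
\]
\end{thm}

The condition on the left tail is that of Durrett \cite{D}. No balance between the two tails is needed.

\subsection{Large deviations for point processes: i.i.d.\ displacements}\label{sub:pp}

Suppose now that the $X_i$ are i.i.d., independent of $Z$, and that
\begin{equation}\label{eq:balanced}
\prob(|X_1|>x)\text{ is regularly varying with index }-\alpha<0,\qquad \frac{\prob(X_1>x)}{\prob(|X_1|>x)}\to q\in[0,1].
\end{equation}
Define $\nu_\alpha$ by $\nu_\alpha(x,\infty)=qx^{-\alpha}$ and $\nu_\alpha(-\infty,-x)=(1-q)x^{-\alpha}$ for $x>0$. Convergence below is in the $\mathbb M_0$ topology of Subsection~\ref{sub:top}, and PRM stands for Poisson random measure.

\begin{thm}\label{thm:iid}
Let $(\gamma_n)$ be a large deviation scale and let $r_n=1/h_n(\prob(|X_1|>\gamma_n))$.
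\begin{enumerate}
\item[(a)] If $\mu<\infty$, then
\[
r_n\prob^*(\N_n\in\cdot)\hlconv\frac1{1-p_e}\sum_{l\ge0}\mu^{-l}\,\E\,\nu_\alpha\{y:Z_l\delta_y\in\cdot\}.
\]
\item[(b)] If $\prob(Z>t)\sim a/t$ for some $a>0$, and $\log r_n=n^{\theta+o(1)}$ with $0<\theta<1$, then
\[
r_n\prob^*(\N_n\in\cdot)\hlconv\frac{\theta}{(1-p_e)\Gamma(1-\theta)}\int_0^\infty\prob\big(\mathrm{PRM}(w\nu_\alpha)\in\cdot\big)\frac{\dd w}{w^{1+\theta}} .
\]
\item[(c)] If $\prob(Z>t)$ is regularly varying with index in $(-1,0]$, then no normalization of $\prob^*(\N_n\in\cdot)$ has a non-zero limit.
\end{enumerate}
\end{thm}

In (a) the deviation is caused by one large displacement. In (b) it is caused by an unusually large generation, which contains many unrelated large displacements. The limit then has tail index $\alpha\theta$, which depends on the scale.

\subsection{Literature review}\label{sub:lit}

\begin{itemize}
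\item For regularly varying displacements and finite progeny mean, the weak limit of $M_n$ is due to Durrett \cite{D}. Bhattacharya, Hazra and Roy \cite{BHR1,BHR2} obtained the weak limit of the extremal process under the Kesten--Stigum condition. Regularly varying point processes are used in \cite{BHR2}.

\item The work closest to ours is \cite{B}, which uses the framework of Hult and Samorodnitsky \cite{HS}. Luo, Ren, Song and Zhang \cite{LRSZ} proved an analogue for branching L\'evy processes, together with lower deviations and almost sure results. They also assume the Kesten--Stigum condition, and their limit does not depend on the scale.

\item Ray, Hazra, Roy and Soulier \cite{RHRS} studied infinite progeny mean under a condition of Davies, which makes the moment index of $Z$ lie in $(0,1)$. They showed that the last generation dominates and that the randomly scaled extremal process has a Poisson weak limit. Their results concern typical behaviour.

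\item Precise upper deviations for light-tailed displacements are obtained in \cite{Luo}. Stonner \cite{St} proves a one big jump theorem for the exponentially weighted empirical measure when the associated random walk is heavy-tailed. These regimes are different from ours.
\end{itemize}

\section{Main results and their consequences}\label{sec:main}

\subsection{The $\mathbb M_0$ topology and regularly varying point processes}\label{sub:top}

Let $\scrm$ be the space of point measures on $\R\setminus\{0\}$ that are finite outside each neighbourhood of $0$. Atoms at $0$ are discarded when a point process is regarded as an element of $\scrm$. We give $\scrm$ the Polish topology generated by the maps $\xi\mapsto\xi(g)=\int g\,\dd\xi$, where $g$ is bounded, continuous and zero near $0$. This is at least as fine as the vague topology of \cite{B}, so our convergence statements also hold there.

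Write $\varnothing$ for the null measure, $\scrm_0=\scrm\setminus\{\varnothing\}$, and $\|\xi\|$ for the largest modulus of an atom of $\xi$, with $\|\varnothing\|=0$. The map $\|\cdot\|$ is continuous, and the sets $\{\|\xi\|<\delta\}$ form a neighbourhood base at $\varnothing$. We write $\xi/x$ for $\xi$ with its atoms divided by $x$, and $t\mathsf A=\{\xi:\xi/t\in\mathsf A\}$.

Let $\mathbb M(\scrm_0)$ be the set of Borel measures on $\scrm_0$ that are finite on each $\{\|\xi\|>\delta\}$. We write $m_n\hlconv m$ if $\int F\,\dd m_n\to\int F\,\dd m$ for all bounded continuous $F$ vanishing near $\varnothing$. By the portmanteau theorem \cite[Theorem~2.1]{LRR}, this implies $m_n(\mathsf A)\to m(\mathsf A)$ whenever $\mathsf A$ is bounded away from $\varnothing$ and $m(\partial\mathsf A)=0$.

Let $\cC$ be the class of bounded Lipschitz functions $g:\R\to[0,\infty)$ that vanish near $0$, and put
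\[
m[g]=\int\big(1-e^{-\xi(g)}\big)\,m(\dd\xi).
\]
The following criterion is known; see \cite{DHS,DTW}.

\begin{fact}\label{fact}
For $m_n,m\in\mathbb M(\scrm_0)$, we have $m_n\hlconv m$ if and only if $m_n[g]\to m[g]$ for all $g\in\cC$.
\end{fact}

Here is the reason for the ``if'' part. For $\phi\in\cC$, the finite measures $(1-e^{-\xi(\phi)})m_n(\dd\xi)$ have Laplace functionals $g\mapsto m_n[g+\phi]-m_n[g]$. They therefore converge weakly, by the usual Laplace criterion \cite{K,BP}. Any test function $F$ is $1-e^{-\xi(\phi)}$ times a bounded continuous function, provided $\phi\ge1$ outside a small enough neighbourhood of $0$.

\begin{defn}
A point process $\scrk$ is \emph{regularly varying}, written $\scrk\in\mathrm{RV}_\alpha(p,\Lambda)$, if
\[
\prob(\scrk/x\in\cdot)/p(x)\hlconv\Lambda\neq0\qquad(x\to\infty),
\]
where $p:(0,\infty)\to(0,1]$ is non-increasing and regularly varying with index $-\alpha<0$.
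\end{defn}

In this case $\Lambda(t\mathsf A)=t^{-\alpha}\Lambda(\mathsf A)$ and $\prob(\|\scrk\|>x)\sim\Lambda(\|\xi\|>1)\,p(x)$, with a constant in $(0,\infty)$.

\subsection{Large deviations of the extreme positions}

For $\xi=\sum_i\delta_{y_i}$ let $\xi^{(l)}=\sum_iZ_l^{(i)}\delta_{y_i}$, where the $Z_l^{(i)}$ are independent copies of $Z_l$. Define an operator $\cT$ on $\mathbb M(\scrm_0)$, with powers $\cT^l$, by
\[
(\cT^lm)(\mathsf A)=\int\prob\big(\xi^{(l)}\in\mathsf A\big)\,m(\dd\xi),\qquad\mathsf A\subset\scrm_0 .
\]

\begin{thm}[Large deviations of the extremal process]\label{thm:main}
Under Assumption~\ref{ass:gw}, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a non-zero $m\in\mathbb M(\scrm_0)$ such that, for every large deviation scale $(\gamma_n)$, we have $r_n\prob^*(\N_n\in\cdot)\hlconv m$ for some positive sequence $(r_n)$.
\item[(ii)] $\mu<\infty$ and $\scrl$ is regularly varying.
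\end{enumerate}
Suppose that $\mu<\infty$ and $\scrl\in\mathrm{RV}_\alpha(p,\Lambda)$. Then $(\gamma_n)$ is a large deviation scale if and only if $h_n(p(\gamma_n))\to0$, and in that case
\begin{equation}\label{eq:main}
\frac{\prob^*(\N_n\in\cdot)}{h_n(p(\gamma_n))}\hlconv m^*:=\frac1{1-p_e}\sum_{l\ge0}\mu^{-(l+1)}\,\cT^l\Lambda .
\end{equation}
\end{thm}

The displacements may depend on $Z$. For example, let $Z\ge1$ with $\prob(Z>t)\sim1/(t\log^2t)$, displace the eldest child by $Z$, and leave the others in place. Then (ii) holds, although both independence and the Kesten--Stigum condition fail.

\begin{cor}\label{cor}
Let $\mu<\infty$ and let $(\gamma_n)$ be a large deviation scale.
\begin{enumerate}
\item[(a)] If $\scrl\in\mathrm{RV}_\alpha(p,\Lambda)$, then the $k$-th largest position $M_n^{(k)}$ in generation $n$ satisfies
\[
\frac{\prob^*(M_n^{(k)}>y\gamma_n)}{h_n(p(\gamma_n))}\to y^{-\alpha}\,m^*\{\xi:\xi(1,\infty)\ge k\},\qquad y>0.
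\]
\item[(b)] Suppose, as in \cite{B}, that $Z$ is independent of $\mathbf X=(X_i)_{i\ge1}$, that the $X_i$ are identically distributed and satisfy \eqref{eq:balanced}, and that $\prob(\mathbf X/x\in\cdot)/\prob(|X_1|>x)\to\lambda$ in the $\mathbb M_0$ sense on $\R^{\mathbb N}\setminus\{\mathbf 0\}$. Then \eqref{eq:main} holds with $p(x)=\prob(|X_1|>x)$ and
\[
m^*(\mathsf A)=\frac1{1-p_e}\sum_{l\ge0}\mu^{-(l+1)}\,\E\,\lambda\Big\{\mathbf x:\sum_{i=1}^ZZ_l^{(i)}\delta_{x_i}\in\mathsf A\Big\}.
\]
\end{enumerate}
\end{cor}

Splitting the last expectation according to the set $\{i\le Z:Z_l^{(i)}>0\}$ gives the limit measure of \cite{B}. So that measure does not change when the Kesten--Stigum condition fails. The next result says exactly when the rate of \cite{B} remains correct.

\begin{thm}[The first moment rate]\label{thm:rate}
Let $\mu<\infty$, $\scrl\in\mathrm{RV}_\alpha(p,\Lambda)$ and $\mu^np(\gamma_n)\to0$. Then $h_n(p(\gamma_n))\sim\mu^np(\gamma_n)$ if and only if
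\begin{equation}\label{eq:crit}
\E\Big[Z\min\big\{n,\ \log_+\big(\mu^np(\gamma_n)Z\big)\big\}\Big]\to0 .
\end{equation}
If $\E(Z\log_+Z)<\infty$, this always holds. If $\E(Z\log_+Z)=\infty$, there is a sequence with $\mu^np(\gamma_n)\to0$ and $h_n(p(\gamma_n))=o(\mu^np(\gamma_n))$, and sequences with $\mu^np(\gamma_n)\to1$ are also large deviation scales.
\end{thm}

\subsection{Infinite progeny mean}

By Theorem~\ref{thm:main}, no single limit measure serves all scales when $\mu=\infty$. We describe each scale separately, in the following setting.

\begin{ass}\label{ass:inf}
$\mu=\infty$, and one of the following holds.
\begin{enumerate}
\item[(A)] $\scrl$ is regularly varying. Put $\scrk=\scrl$ and $n'=n-1$.
\item[(B)] The $X_i$ are i.i.d., independent of $Z$, and satisfy \eqref{eq:balanced}. Put $\scrk=\delta_{X_1}$ and $n'=n$.
\end{enumerate}
\end{ass}

In both cases the displacements in generation $n$ are a superposition of $Z_{n'}$ independent copies of $\scrk$, and these copies are independent of $Z_{n'}$. We take $p(x)=\prob(\|\scrk\|>x)$ and define $\Lambda$ by $\scrk\in\mathrm{RV}_\alpha(p,\Lambda)$. Let $\scrp_w$ be the superposition of the points of a Poisson process on $\scrm_0$ with intensity $w\Lambda$, so that $\E e^{-\scrp_w(g)}=e^{-w\Lambda[g]}$. In case (B), $\scrp_w$ is $\mathrm{PRM}(w\nu_\alpha)$. Put
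\[
v_n=h_{n'}(p(\gamma_n)),\qquad V_n=Z_{n'}\,p(\gamma_n),\qquad\pi_n(\dd w)=\frac{(1-e^{-w})\,\prob(V_n\in\dd w)}{\E(1-e^{-V_n})}.
\]
For a probability measure $\pi$ on $[0,\infty]$, define
\[
\psi_\pi(c)=\int\frac{1-e^{-cw}}{1-e^{-w}}\,\pi(\dd w),\qquad c>0,
\]
where the integrand is $c$ at $w=0$ and $1$ at $w=\infty$. If $\pi(\{\infty\})=0$, define also
\[
m_\pi=\pi(\{0\})\,\Lambda+\int_{(0,\infty)}\frac{\prob(\scrp_w\in\cdot)}{1-e^{-w}}\,\pi(\dd w).
\]
Then $m_\pi(\|\xi\|>t)=\psi_\pi(t^{-\alpha})$ and $m_\pi[g]=\psi_\pi(\Lambda[g])$, with $\psi_\pi(0)=0$.

\begin{thm}[Classification of the limits]\label{thm:inf}
Under Assumption~\ref{ass:inf}, $(\gamma_n)$ is a large deviation scale if and only if $v_n\to0$. On such a scale,
\[
\prob(R_n>\gamma_n)\sim(1-p_e)\,\prob^*(R_n>\gamma_n)\sim v_n,
\]
and the following hold.
\begin{enumerate}
\item[(a)] Some normalization of $\prob^*(\N_n\in\cdot)$ has a non-zero $\mathbb M_0$ limit if and only if $\pi_n$ converges weakly to a probability measure $\pi$ on $[0,\infty)$. In that case $v_n^{-1}\prob^*(\N_n\in\cdot)\hlconv(1-p_e)^{-1}m_\pi$.
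\item[(b)] Suppose that $\pi_n\to\delta_\infty$, and let $b(k)=\inf\{x\ge1:p(x)\le1/k\}$. Conditionally on $R_n>\gamma_n$, we have $R_n/\gamma_n\to\infty$ in probability and $\sum_{|\sv|=n}\delta_{S(\sv)/b(Z_{n'})}\to\scrp_1$ in law.
\end{enumerate}
\end{thm}

Part (b) says that the randomly scaled Poisson limit of \cite{RHRS} persists on the rare event. The last theorem computes $\pi$ for regular progeny tails and shows that every $m_\pi$ occurs.

\begin{thm}\label{thm:ex}
Let Assumption~\ref{ass:inf} hold.
\begin{enumerate}
\item[(a)] If $\prob(Z>t)$ is regularly varying with index $-\beta\in(-1,0]$, then $\pi_n\to\delta_\infty$ on every large deviation scale.
\item[(b)] Suppose that $\prob(Z>t)\sim a/t$ with $a>0$, that $v_n\to0$, and that $\log\log(1/v_n)/\log n\to\theta\in[0,\infty]$. Then $\pi_n\to\pi$, where $\psi_\pi(c)=c^{\theta\wedge1}$.
\item[(c)] There is one law of $Z$ with the following property: for every probability measure $\pi$ on $[0,\infty]$, there is a large deviation scale on which $\pi_n\to\pi$.
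\end{enumerate}
\end{thm}

\subsection{Discussion and open questions}

Cutting the tree a fixed number of generations before time $n$, and isolating one family with large displacements, are ideas from \cite{D,BHR1,BHR2,B}. The earlier generations are then controlled by first moments, which can be of the wrong order without the Kesten--Stigum condition. We use only that the $h_n$ are concave and commute. This step is close in spirit to Seneta's treatment of the Laplace transform of the normalized population limit \cite{Se}. Our comparison needs only dominated variation, which allows us to use it for the converse as well. The construction for Theorem~\ref{thm:ex}(c) imitates Doeblin's universal laws \cite[Chapter~XVII]{F}.

Two questions are not treated here. One is the explicit form of the limits when $\mu=\infty$ and the displacements fall under neither (A) nor (B). The other is lower deviations for a general progeny law.

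\section{Proof of Theorem~\ref{thm:main} based on auxiliary results}\label{sec:proof}

Each $h_n$ is continuous, non-decreasing and concave on $[0,\infty)$, with $h_n(0)=0$. Hence
\begin{equation}\label{eq:conc}
(c\wedge1)\,h_n(s)\le h_n(cs)\le(c\vee1)\,h_n(s),\qquad c,s\ge0 .
\end{equation}
For $\rho\in(1,\mu)$, choose $s_\rho\in(0,1)$ with $h(s)\ge\rho s$ on $[0,s_\rho]$. If $h(t)\le s_\rho$, then $t\le s_\rho$, and so $t\le h(t)/\rho$. By induction,
\begin{equation}\label{eq:growth}
h_n(s)\le s_\rho\quad\Longrightarrow\quad h_{n-l}(s)\le\rho^{-l}h_n(s)\quad(0\le l\le n).
\end{equation}

For $x>0$ put $G_n(x)=\prob(R_n>x)$, $G_n^*(x)=\prob^*(R_n>x)$ and $G=G_1$. A population that is alive at time $n$ survives with conditional probability at least $1-p_e$. Therefore
\begin{equation}\label{eq:star}
(1-p_e)\,G_n^*\le G_n\le G_n^* .
\end{equation}
Put $\Phi_{n,x}(g)=1-\E\exp\{-\sum_{|\sv|=n}g(S(\sv)/x)\}$, and
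\[
g^{+\eps}(y)=\sup_{|z-y|\le\eps}g(z),\qquad g^{-\eps}(y)=\inf_{|z-y|\le\eps}g(z).
\]
If $g\in\cC$, then $g^{\pm\eps}\in\cC$ for small $\eps$. For every $m\in\mathbb M(\scrm_0)$, dominated convergence gives $m[g^{\pm\eps}]\to m[g]$ as $\eps\downarrow0$.

\begin{lemma}[Cutting the tree]\label{lem:cut}
For $1\le k\le n$, $x,y,\eps>0$ and $g\in\cC$,
\begin{gather}
h_{n-k}\big(\Phi_{k,x}(g^{-\eps})\big)-G_{n-k}(\eps x)\le\Phi_{n,x}(g)\le h_{n-k}\big(\Phi_{k,x}(g^{+\eps})\big)+G_{n-k}(\eps x),\label{eq:cut1}\\
G_n(x+y)\le h_{n-k}(G_k(x))+G_{n-k}(y),\qquad h_{n-k}(G_k(x+y))\le G_n(x)+G_{n-k}(y).\label{eq:cut2}
\end{gather}
The inequalities \eqref{eq:cut2} also hold with $G_n$ and $G_k$ replaced by the tails of $M_n$ and $M_k$, the error term $G_{n-k}(y)$ being unchanged.
\end{lemma}

Several steps use dominated variation:
\begin{equation}\tag{D}\label{D}
G(x)>0\text{ for all }x>0,\qquad\sup_{x>0}G(x)/G(2x)<\infty .
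\end{equation}
By iteration, \eqref{D} gives constants $C,\tau\ge1$ such that $G(x/y)\le Cy^\tau G(x)$ for $x>0$ and $y\ge1$. Constants $c,C$ may change from line to line.

\begin{propn}[Order of the tail]\label{prop:order}
\leavevmode
\begin{enumerate}
\item[(a)] There are $c,K>0$ such that $G_n(x)\ge c\,h_{n-1}(G(2x+K))$ for all $n\ge1$ and $x>0$.
\item[(b)] Under \eqref{D}, $c\,h_{n-1}(G(x))\le G_n(x)\le C\,h_{n-1}(G(x))$ for all $n\ge1$ and $x>0$.
\item[(c)] Under \eqref{D}, $(\gamma_n)$ is a large deviation scale if and only if $h_{n-1}(G(\gamma_n))\to0$, or equivalently $h_n(G(\gamma_n))\to0$. In that case $\gamma_n\to\infty$ and, for every $\eps>0$,
\[
\prob(R_n>\eps\gamma_n,\ \cS^c)=o\big(h_{n-1}(G(\gamma_n))\big).
\]
\end{enumerate}
\end{propn}

The next result takes the place of the Kesten--Stigum theorem.

\begin{propn}[The iterates are asymptotically linear]\label{prop:lin}
Let $\mu<\infty$, $s_n>0$ and $h_n(s_n)\to0$. For each fixed $k\ge0$ and each bounded sequence $c_n\ge0$,
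\[
h_{n-k}(c_ns_n)/h_n(s_n)=\mu^{-k}c_n+o(1).
\]
\end{propn}

Suppose that $\mu<\infty$. Then $Tg=-\log f(e^{-g})$ maps $\cC$ into $\cC$, and $(\cT^lm)[g]=m[T^lg]$. By Fact~\ref{fact}, $\cT$ is continuous. Under \eqref{D}, define
\[
\Lambda_x=\frac{\prob(\scrl/x\in\cdot)}{G(x)},\qquad\sigma_{k,x}=\sum_{l=0}^{k-1}\mu^{-(l+1)}\cT^l\Lambda_x,\qquad\sigma_x=\sigma_{\infty,x}.
\]
If $g$ vanishes on $[-\delta,\delta]$, so does $T^lg$. Hence
\begin{equation}\label{eq:dom}
\sup_{l\ge0,\ x>0}\Lambda_x[T^lg]\le\sup_{x>0}G(\delta x)/G(x)<\infty .
\end{equation}

\begin{propn}[One family suffices]\label{prop:one}
Let $\mu<\infty$ and assume \eqref{D}. For fixed $k\ge1$, $g\in\cC$ and small $\eps>0$, as $x\to\infty$,
\[
\sigma_{k,x}[g^{-\eps}]-o(1)\le\frac{\Phi_{k,x}(g)}{\mu^kG(x)}\le\sigma_{k,x}[g^{+\eps}]+o(1).
\]
\end{propn}

\begin{propn}[Comparison]\label{prop:comp}
Let $\mu<\infty$, assume \eqref{D}, and let $(\gamma_n)$ be a large deviation scale. Put
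\[
m_n=(1-p_e)\,\prob^*(\N_n\in\cdot)/h_n(G(\gamma_n)).
\]
Along any subsequence, $m_n$ converges in $\mathbb M(\scrm_0)$ if and only if $\sigma_{\gamma_n}$ does, and the limits agree.
\end{propn}

\begin{propn}[Consequences of a common limit]\label{prop:nec}
If (i) of Theorem~\ref{thm:main} holds, then $\mu<\infty$, condition \eqref{D} holds, and there is $\alpha>0$ with $m(t\,\cdot)=t^{-\alpha}m$ for all $t>0$.
\end{propn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $\mu<\infty$ and $\scrl\in\mathrm{RV}_\alpha(p,\Lambda)$, and put $\kappa=\Lambda(\|\xi\|>1)$. Then $G\sim\kappa p$. So \eqref{D} holds, and $G/p$ is bounded above and away from zero on $(0,\infty)$. The description of the scales follows from Proposition~\ref{prop:order}(c) and \eqref{eq:conc}.

Next, $\Lambda_x\hlconv\Lambda/\kappa$. By \eqref{eq:dom} and Fact~\ref{fact}, $\sigma_x\hlconv(1-p_e)m^*/\kappa$. By Proposition~\ref{prop:comp}, $m_n$ has the same limit. Proposition~\ref{prop:lin} gives $h_n(G(\gamma_n))\sim\kappa h_n(p(\gamma_n))$. This proves \eqref{eq:main}, and hence (i).

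Now assume (i). By Proposition~\ref{prop:nec}, $\mu<\infty$ and \eqref{D} holds. Let $x_j\to\infty$. Choose a subsequence $\gamma_n=x_{j(n)}$ with $G_n(\gamma_n/n)\le1/n$. This is a large deviation scale, so
\[
r_nG_n^*(\gamma_n)\to m(\|\xi\|>1)\in(0,\infty).
\]
By \eqref{eq:star}, Proposition~\ref{prop:order}(b) and $h(s)\sim\mu s$ as $s\downarrow0$, the sequence $r_nh_n(G(\gamma_n))$ is bounded away from $0$ and $\infty$. Along a further subsequence, therefore, $m_n\hlconv cm$ for some $c\in(0,\infty)$. By Proposition~\ref{prop:comp}, $\sigma_{\gamma_n}\hlconv cm$ along that subsequence.

The definition of $\sigma_x$ gives $\Lambda_x=\mu\sigma_x-\cT\sigma_x$. Thus, along the same subsequence,
\[
\Lambda_{\gamma_n}\hlconv c\Lambda,\qquad\text{where }\Lambda:=\mu m-\cT m .
\]
Here $\Lambda$ is a non-negative measure, because its integrals against non-negative test functions are limits of non-negative numbers. It is homogeneous of order $-\alpha$, because $\cT$ commutes with scaling. Since $\|\xi^{(1)}\|\le\|\xi\|$, we have $\Lambda(\|\xi\|>1)\ge(\mu-1)\,m(\|\xi\|>1)>0$.

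The set $\{\|\xi\|>1\}$ is a continuity set of $\Lambda$ and has $\Lambda_x$-measure $1$. So $c=1/\Lambda(\|\xi\|>1)$, which does not depend on $(x_j)$. It follows that $\Lambda_x\hlconv c\Lambda$ as $x\to\infty$. In particular $G(tx)/G(x)=\Lambda_x(\|\xi\|>t)\to t^{-\alpha}$. Hence $\scrl\in\mathrm{RV}_\alpha(G,c\Lambda)$.
\end{proof}

\section{Proofs of the auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:cut}}

For $|\sv|=n$, let $\sv'$ be the ancestor of $\sv$ in generation $n-k$. Put $\N'=\sum_{|\sv|=n}\delta_{(S(\sv)-S(\sv'))/x}$. Given $Z_{n-k}$, this is a superposition of $Z_{n-k}$ independent copies of the scaled $k$-th generation. Hence
\[
1-\E e^{-\N'(g^{\pm\eps})}=h_{n-k}\big(\Phi_{k,x}(g^{\pm\eps})\big).
\]
On $\{R_{n-k}\le\eps x\}$ we have $\N'(g^{-\eps})\le\sum_{|\sv|=n}g(S(\sv)/x)\le\N'(g^{+\eps})$. This gives \eqref{eq:cut1}.

Similarly, $\max_{|\sv|=n}|S(\sv)-S(\sv')|$ has tail $h_{n-k}(G_k(\cdot))$ and differs from $R_n$ by at most $R_{n-k}$. This gives \eqref{eq:cut2}. The same argument applies to $M_n$.\qed

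\subsection{Proof of Proposition~\ref{prop:order}}

(a) Choose $K$ with $c_0=\prob(Z\ge1,R_1\le K)>0$. By considering the children of a particle that attains $R_{n-1}$, we get $G_n(x)\ge c_0G_{n-1}(x+K)$. Now \eqref{eq:cut2} with $k=1$ and $y=x+K$ gives
\[
h_{n-1}(G(2x+K))\le(1+1/c_0)\,G_n(x).
\]

(b) Under \eqref{D} we have $G(2x+K)\ge cG(x)$ for all $x>0$. So the lower bound follows from (a) and \eqref{eq:conc}.

Let $\omega_l=1/((l+1)(l+2))$, so that $\sum_{l\ge0}\omega_l=1$. If $R_n>x$, then for some $l<n$ a particle $\su$ in generation $n-1-l$ has $\|\scrl_\su\|>\omega_lx$. Hence
\[
G_n(x)\le\sum_{l=0}^{n-1}h_{n-1-l}(G(\omega_lx))\le C\sum_{l=0}^{n-1}\omega_l^{-\tau}\,h_{n-1-l}(G(x)).
\]
Fix $\rho\in(1,\mu)$. If $h_{n-1}(G(x))\le s_\rho$, the upper bound follows from \eqref{eq:growth}, since $\sum_l\omega_l^{-\tau}\rho^{-l}<\infty$. Otherwise $G_n(x)\le1\le h_{n-1}(G(x))/s_\rho$.

(c) By (b), \eqref{D} and \eqref{eq:conc}, $G_n(\eps\gamma_n)$ is of the same order as $h_{n-1}(G(\gamma_n))$ for each $\eps>0$. Also $h(s)\to0$ if and only if $s\to0$. This gives the equivalences. On a large deviation scale, \eqref{eq:growth} gives $G(\gamma_n)=o(h_{n-1}(G(\gamma_n)))$. In particular $\gamma_n\to\infty$.

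On $\{R_n>x\}\cap\cS^c$, a particle $\su$ in some generation $k$ has $\|\scrl_\su\|>\omega_kx$, and the other $Z_k-1$ particles of that generation have finitely many descendants. Since $f'(p_e)<1$,
\[
\prob(R_n>x,\ \cS^c)\le\sum_{k\ge0}\E\big[Z_kp_e^{Z_k-1};Z_k\ge1\big]\,G(\omega_kx)=\sum_{k\ge0}f'(p_e)^k\,G(\omega_kx)\le C\,G(x).
\]
Take $x=\eps\gamma_n$ and use \eqref{D}.\qed

\subsection{Proof of Proposition~\ref{prop:lin}}

By \eqref{eq:growth}, $s_n\to0$ and $h_{n-k}(s_n)\to0$. The function $\chi_n(c)=h_{n-k}(cs_n)/h_{n-k}(s_n)$ is concave and non-decreasing, with $\chi_n(0)=0$ and $\chi_n(1)=1$. Fix $j\ge1$ and put $a_n=h_j(s_n)/s_n$, so that $a_n\to\mu^j$. Since the iterates commute,
\[
\chi_n(a_n)=\frac{h_j(h_{n-k}(s_n))}{h_{n-k}(s_n)}\to\mu^j .
\]
For $1\le c<\mu^j$ and large $n$, concavity gives $1\ge\chi_n(c)/c\ge\chi_n(a_n)/a_n$, and the last ratio tends to $1$. As $j$ is arbitrary, $\chi_n(c)\to c$ for all $c\ge1$. For $c<1$, concavity gives
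\[
c\le\chi_n(c)\le1-(1-c)(\chi_n(2)-1)\to c .
\]
By monotonicity the convergence is uniform on bounded sets. Finally, $h_n(s_n)=h_k(h_{n-k}(s_n))\sim\mu^kh_{n-k}(s_n)$.\qed

\subsection{Proof of Proposition~\ref{prop:one}}

Take $\eps$ so small that $g$ vanishes on $[-3\eps,3\eps]$. Call $\su$ \emph{big} if $\|\scrl_\su\|>\eps x/k$, and put $t=G(\eps x/k)=O(G(x))$. Let $B_j$ be the number of big particles in generations $0,\dots,j-1$, and let $b_j=\prob(B_j\ge1)$. Then $b_1=t$. By dominated convergence, with dominating variable $Z$,
\[
b_{j+1}=t+\E\big[1-(1-b_j)^Z;\ \|\scrl\|\le\eps x/k\big]=t+(\mu+o(1))\,b_j .
\]
Hence $b_k\sim t\sum_{j<k}\mu^j=\E B_k$, and
\begin{equation}\label{eq:two}
\E[B_k;B_k\ge2]\le2(\E B_k-b_k)=o(G(x)).
\end{equation}

For $|\su|<k$, put $Y_\su=\sum_{\mathsf w}D(\mathsf w)\,\delta_{X(\mathsf w)/x}$. The sum is over the children $\mathsf w$ of $\su$, and $D(\mathsf w)$ is the number of descendants of $\mathsf w$ in generation $k$, equal to $1$ if $|\mathsf w|=k$. Let
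\[
\Sigma^\pm=\sum_{|\su|<k}\big(1-e^{-Y_\su(g^{\pm\eps})}\big).
\]
Only big particles contribute to these sums, so $\Sigma^\pm\le B_k$.

Suppose that $B_k\le1$, and let $|\sv|=k$. If $\sv$ has no big ancestor, then $|S(\sv)|\le\eps x$. If $\sv$ descends from a child $\mathsf w$ of the big particle, then $|S(\sv)-X(\mathsf w)|\le\eps x$. So on $\{B_k\le1\}$,
\[
\Sigma^-\le1-\exp\Big\{-\sum_{|\sv|=k}g(S(\sv)/x)\Big\}\le\Sigma^+ .
\]
On $\{B_k\ge2\}$ all three quantities are at most $B_k$. By the branching property,
\[
\E\,\Sigma^\pm=\sum_{l=0}^{k-1}\mu^{k-1-l}\,G(x)\,\Lambda_x[T^lg^{\pm\eps}]=\mu^kG(x)\,\sigma_{k,x}[g^{\pm\eps}].
\]
Together with \eqref{eq:two}, this proves the claim.\qed

\subsection{Proof of Proposition~\ref{prop:comp}}

Put $s_n=G(\gamma_n)$, and fix $g\in\cC$, a small $\eps>0$ and $k\ge1$. By Proposition~\ref{prop:order}(c),
\[
m_n[g]=\Phi_{n,\gamma_n}(g)/h_n(s_n)+o(1).
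\]
Apply \eqref{eq:cut1} with $\eps/2$ in place of $\eps$. By Propositions~\ref{prop:order}(b) and \ref{prop:lin}, the error term satisfies
\[
G_{n-k}(\eps\gamma_n/2)\le C_\eps\,h_{n-k-1}(s_n)=C_\eps\big(\mu^{-k-1}+o(1)\big)h_n(s_n),
\]
where $C_\eps$ does not depend on $k$. The ratios $\Phi_{k,\gamma_n}(g^{\pm\eps/2})/s_n$ are bounded, by Proposition~\ref{prop:one} and \eqref{eq:dom}. So Proposition~\ref{prop:lin} gives
\[
\frac{h_{n-k}\big(\Phi_{k,\gamma_n}(g^{\pm\eps/2})\big)}{h_n(s_n)}=\frac{\Phi_{k,\gamma_n}(g^{\pm\eps/2})}{\mu^ks_n}+o(1).
\]
Bound the right side by Proposition~\ref{prop:one}, again with $\eps/2$. By \eqref{eq:dom}, replacing $\sigma_{k,x}[g^{\pm\eps}]$ by $\sigma_x[g^{\pm\eps}]$ costs $O(\mu^{-k})$, uniformly in $x$. Letting $n\to\infty$ and then $k\to\infty$, we obtain
\begin{equation}\label{eq:sand}
\sigma_{\gamma_n}[g^{-\eps}]-o(1)\le m_n[g]\le\sigma_{\gamma_n}[g^{+\eps}]+o(1).
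\end{equation}
Since $(g^{-\eps})^{+\eps}\le g\le(g^{+\eps})^{-\eps}$, applying \eqref{eq:sand} to $g^{\pm\eps}$ gives the same inequalities with $m_n$ and $\sigma_{\gamma_n}$ interchanged. If either sequence converges along a subsequence, let $\eps\downarrow0$ and use Fact~\ref{fact}.\qed

\subsection{Proof of Proposition~\ref{prop:nec}}

\noindent\textbf{Homogeneity.} Large deviation scales exist, because $R_n<\infty$. If $(\gamma_n)$ is one, so is $(t\gamma_n)$ for each $t>0$. Thus $\prob^*(\N_n/t\in\cdot)$ converges to $m(t\,\cdot)$ under one normalization and to $m$ under another. Hence $m(t\,\cdot)=c(t)m$ with $c(t)\in(0,\infty)$.

The function $c$ is multiplicative. Moreover $c(t)\,m(\|\xi\|>1)=m(\|\xi\|>t)$ is non-increasing, is not identically zero, and tends to $0$ as $t\to\infty$. So $c(t)=t^{-\alpha}$ for some $\alpha>0$. By the portmanteau theorem, on every large deviation scale,
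\begin{equation}\label{eq:ratio}
G_n^*(2\gamma_n)/G_n^*(\gamma_n)\to2^{-\alpha}.
\end{equation}

\noindent\textbf{Uniformity.} There is an integer $d\ge2$ such that
\begin{equation}\label{eq:unif}
n\ge d,\quad G_n(x/d)\le1/d\quad\Longrightarrow\quad4^{-\alpha}G_n^*(x)<G_n^*(2x)<2^{-\alpha/2}G_n^*(x).
\end{equation}
Otherwise, choose a counterexample $(n_d,x_d)$ for each $d$, and pass to a subsequence along which $n_d$ increases strictly. Put $\gamma_{n_d}=x_d$. For all other $n$, choose $\gamma_n$ with $G_n(\gamma_n/n)\le1/n$. This is a large deviation scale, and it violates \eqref{eq:ratio}.

Take $n=d$ in \eqref{eq:unif}, iterate the first inequality, and use \eqref{eq:star}. For all large $x$ we get
\begin{equation}\label{eq:Gd}
G_d(x)\ge c\,x^{-2\alpha},\qquad G_d(2x)\ge c\,G_d(x).
\end{equation}

\noindent\textbf{The mean is finite.} Let $a_n=\inf\{x\ge1:G_n(x)\le1/d\}$. For $n\ge d$, \eqref{eq:unif} applies to all $x\ge da_n$. Hence, for all $j\ge0$,
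\begin{equation}\label{eq:decay}
G_n(2^jda_n)\le2^{-j\alpha/2}+\eta_n,\qquad\text{where }\eta_n=\prob(Z_n>0,\ \cS^c)\to0 .
\end{equation}
By \eqref{eq:cut2}, $G_{n+1}(2x)\le h(G_n(x))+G(x)$. Therefore
\[
G_{n+1}(2^{j+1}da_n)\le h(2^{-j\alpha/2}+\eta_n)+G(2^j).
\]
For a suitable fixed $j$, the right side is at most $1/d$ for all large $n$. Then $a_{n+1}\le2^{j+1}da_n$. So there is $\vartheta>1$ with $\vartheta^n/a_n\to\infty$, and \eqref{eq:decay} gives $G_n(\vartheta^n)\to0$. By \eqref{eq:cut2} again,
\[
h_{n-d}\big(G_d(2\vartheta^n)\big)\le G_n(\vartheta^n)+G_{n-d}(\vartheta^n)\to0 .
\]
For each $\rho\in(1,\mu)$, \eqref{eq:growth} now gives $G_d(2\vartheta^n)\le\rho^{-(n-d)}$ for large $n$. Comparing with \eqref{eq:Gd}, we find $\rho\le\vartheta^{2\alpha}$. Hence $\mu\le\vartheta^{2\alpha}<\infty$.

\medskip
\noindent\textbf{Dominated variation.} The union bound gives $G_d(x)\le d\mu^dG(x/d)$. In particular $G>0$ everywhere. By Proposition~\ref{prop:order}(a) and \eqref{eq:conc}, $G_d(x)\ge c\,G(3x)$ for $x\ge K$. With \eqref{eq:Gd} we obtain, for large $x$,
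\[
G(x)\le C\,G_d(x/3)\le C'\,G_d(2dx)\le C''\,G(2x).
\]
This proves \eqref{D}.\qed

\section{Proofs of the other results in Sections 1 and 2}\label{sec:other}

We use standard facts on regularly varying functions from \cite{BGT}. In particular, for every positive sequence $s_n\to0$ there is $(\gamma_n)$ with $p(\gamma_n)\sim s_n$.

\subsection{Proof of Corollary~\ref{cor}}

(a) The set $\{\xi:\xi(y,\infty)\ge k\}$ is bounded away from $\varnothing$, and its boundary is contained in $\{\xi:\xi(\{y\})\ge1\}$. By Fubini's theorem, the latter set is $m^*$-null for almost every $y>0$. Since $m^*$ is homogeneous of order $-\alpha$, it is null for every $y>0$. Apply the portmanteau theorem.

(b) For $g\in\cC$ and fixed $k$, the function $F_k(\mathbf x)=1-\exp\{-\sum_{i\le k}g(x_i)\}$ is bounded, continuous, and zero near the origin of $\R^{\mathbb N}$. So $\E F_k(\mathbf X/x)/p(x)\to\int F_k\,\dd\lambda$. If $g$ vanishes on $[-\delta,\delta]$, this ratio is at most $kp(\delta x)/p(x)\le Ck$. Sum against $\prob(Z=k)$ and use dominated convergence. By Fact~\ref{fact}, $\scrl\in\mathrm{RV}_\alpha(p,\Lambda)$ with $\Lambda=\E\,\lambda\{\mathbf x:\sum_{i\le Z}\delta_{x_i}\in\cdot\}$. Now apply Theorem~\ref{thm:main}.\qed

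\subsection{Proof of Theorem~\ref{thm:rate}}

Put $s_n=p(\gamma_n)$ and $\Delta(s)=1-h(s)/(\mu s)$. The function $\Delta$ is non-decreasing, $\Delta(0+)=0$, and
\[
\frac{h_n(s_n)}{\mu^ns_n}=\prod_{j<n}\big(1-\Delta(h_j(s_n))\big).
\]
The product tends to $1$ if and only if $\sum_{j<n}\Delta(h_j(s_n))\to0$. We claim that this is equivalent to
\begin{equation}\label{eq:Delta}
\sum_{j<n}\Delta(\mu^js_n)\to0 .
\end{equation}
Condition \eqref{eq:Delta} is sufficient, because $h_j(s_n)\le\mu^js_n$. Conversely, suppose that the product tends to $1$. For large $n$, all partial products then exceed $1/\mu$, so $h_j(s_n)\ge\mu^{j-1}s_n$ for $j\le n$. This controls every term of \eqref{eq:Delta} except the last, which tends to $0$ since $\mu^ns_n\to0$.

For $s\in(0,1]$, up to absolute multiplicative constants,
\[
\mu\Delta(s)+h(s)=\E\sum_{i=1}^Z\big(1-(1-s)^i\big)\asymp\E\big[Z(1\wedge sZ)\big].
\]
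Also $\sum_{j<n}h(\mu^js_n)=O(\mu^ns_n)\to0$. With $Y_n=\mu^ns_nZ$, and with constants depending only on $\mu$,
\[
\sum_{j<n}\big(1\wedge\mu^js_nZ\big)\asymp(1\wedge Y_n)+(n\wedge\log_+Y_n).
\]
Since $\E[Z(1\wedge Y_n)]\to0$, conditions \eqref{eq:Delta} and \eqref{eq:crit} are equivalent.

If $\E(Z\log_+Z)<\infty$, then \eqref{eq:crit} holds by dominated convergence. Otherwise $\mu^{-n}Z_n\to0$ almost surely, by the Kesten--Stigum theorem \cite{AN}. Hence
\[
\eta_n:=h_n(\mu^{-n})\le\E(1\wedge\mu^{-n}Z_n)\to0 .
\]
So any sequence with $\mu^np(\gamma_n)\to1$ is a large deviation scale. If instead $\mu^np(\gamma_n)\sim\sqrt{\eta_n}$, then eventually $h_n(p(\gamma_n))\le\eta_n=o(\mu^np(\gamma_n))$.\qed

\subsection{Proof of Theorem~\ref{thm:inf}}

We have $G=p$ in case (A) and $G=h\circ p$ in case (B). In both cases \eqref{D} holds, by \eqref{eq:conc}, and $v_n=h_{n-1}(G(\gamma_n))$. So Proposition~\ref{prop:order}(c) identifies the scales.

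Fix such a scale, and put $s_n=p(\gamma_n)$ and $\psi_n(c)=h_{n'}(cs_n)/v_n$. By \eqref{eq:conc},
\begin{equation}\label{eq:equi}
\psi_n(1)=1,\qquad1\le\psi_n(c')/\psi_n(c)\le c'/c\quad(0<c\le c').
\end{equation}
Since $\E(1-e^{-cV_n})=h_{n'}(1-e^{-cs_n})$ and $s_n\to0$, \eqref{eq:conc} also gives $\psi_{\pi_n}(c)-\psi_n(c)\to0$.

The map $\pi\mapsto\psi_\pi(c)$ is continuous on the compact space of probability measures on $[0,\infty]$. The identity $\psi_\pi(c+1)-\psi_\pi(c)=\int e^{-cw}\pi(\dd w)$ shows that $\psi_\pi$ determines $\pi$. Hence
\begin{equation}\label{eq:pipsi}
\pi_n\to\pi\text{ weakly on }[0,\infty]\quad\Longleftrightarrow\quad\psi_n(c)\to\psi_\pi(c)\text{ for all }c>0 .
\end{equation}
Note also that $\psi_\pi(0+)=\pi(\{\infty\})$.

Since $\mu=\infty$, we may take $\rho$ arbitrarily large in \eqref{eq:growth}. With Proposition~\ref{prop:order}(b), this gives
\begin{equation}\label{eq:last}
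G_{n-1}(\eps\gamma_n)\le C_\eps\,h_{n-2}(G(\gamma_n))=o(v_n)\qquad\text{for every }\eps>0 .
\end{equation}
Regular variation of $\scrk$ gives
\[
h_{n-1}(G(t\gamma_n))=h_{n'}\big((t^{-\alpha}+o(1))s_n\big),\qquad h_{n-1}(\Phi_{1,\gamma_n}(g))=h_{n'}\big((\Lambda[g]+o(1))s_n\big).
\]
Apply Lemma~\ref{lem:cut} with $k=1$, use \eqref{eq:last}, and let $\eps\downarrow0$ with the help of \eqref{eq:equi}. For $t>0$ and $\Lambda[g]>0$ we obtain
\begin{equation}\label{eq:key}
G_n(t\gamma_n)/v_n=\psi_n(t^{-\alpha})+o(1),\qquad\Phi_{n,\gamma_n}(g)/v_n=\psi_n(\Lambda[g])+o(1).
\end{equation}
If $\Lambda[g]=0$, the same argument gives $\Phi_{n,\gamma_n}(g)/v_n\le\psi_n(c)+o(1)$ for every $c>0$. By Proposition~\ref{prop:order}(c), these relations also hold with $(1-p_e)\prob^*$ in place of $\prob$. Taking $t=1$ gives the asymptotics for $R_n$.

\medskip
(a) Suppose that $\pi_n\to\pi$ and $\pi(\{\infty\})=0$. Then \eqref{eq:pipsi}, \eqref{eq:key} and $\psi_\pi(0+)=0$ give
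\[
(1-p_e)\,v_n^{-1}\,\E^*\big(1-e^{-\N_n(g)}\big)\to m_\pi[g]\qquad\text{for all }g\in\cC .
\]
Apply Fact~\ref{fact}.

Conversely, suppose that $r_n\prob^*(\N_n\in\cdot)\hlconv m\ne0$. Then $r_nG_n^*(t\gamma_n)\to m(\|\xi\|>t)$ for all but countably many $t$. Choose such a $t$ for which the limit is positive. By \eqref{eq:equi} and \eqref{eq:key}, $r_nv_n$ is bounded away from $0$ and $\infty$. Every subsequential limit $(r,\pi)$ of $(r_nv_n/(1-p_e),\pi_n)$ satisfies
\[
r\,\psi_\pi(t^{-\alpha})=m(\|\xi\|>t)
\]
for all but countably many $t$. As $\psi_\pi$ is continuous and $\psi_\pi(1)=1$, this determines $r$ and $\pi$. So $\pi_n$ converges. Letting $t\to\infty$ gives $\pi(\{\infty\})=0$.

\medskip
(b) Choose $K_n\to\infty$ with $\pi_n((K_n,\infty))\to1$, and let $\mathsf E_n=\{V_n>K_n\}$. Then $\prob(\mathsf E_n)\sim\E(1-e^{-V_n})\sim v_n$. Uniformly on $\mathsf E_n$, we have $Z_{n'}\to\infty$ and $b(Z_{n'})/\gamma_n\to\infty$.

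Since $kp(b(k))\to1$, the superposition of $k$ independent copies of $\scrk/b(k)$ has Laplace functional
\[
\big(1-(\Lambda[g]+o(1))/k\big)^k\to e^{-\Lambda[g]} .
\]
Hence, given $\mathsf E_n$, the process $\sum_{|\sv|=n}\delta_{X(\sv)/b(Z_{n'})}$ converges in law to $\scrp_1$. By \eqref{eq:last}, $\prob(R_{n-1}>\gamma_n\mid\mathsf E_n)\to0$. Comparing $g$ with $g^{\pm\eps}$, we may therefore replace $X(\sv)$ by $S(\sv)$.

As $\|\scrp_1\|>0$ almost surely, $R_n/\gamma_n\to\infty$ in probability given $\mathsf E_n$. Since $G_n(\gamma_n)\sim v_n\sim\prob(\mathsf E_n)$, the symmetric difference of $\mathsf E_n$ and $\{R_n>\gamma_n\}$ has probability $o(v_n)$. So both conclusions also hold given $R_n>\gamma_n$.\qed

\subsection{Proof of Theorem~\ref{thm:ex}}

We use \eqref{eq:pipsi}. Let $\mathcal E(s)=sh'(s)/h(s)\in(0,1]$ for $0<s<1$. By the chain rule, for fixed $c$ and large $n$,
\begin{equation}\label{eq:chain}
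\log\psi_n(c)=\int_1^c\ \prod_{j<n'}\mathcal E\big(h_j(us_n)\big)\,\frac{\dd u}u .
\end{equation}
By \eqref{eq:conc} and \eqref{eq:growth}, $h_j(us_n)\to0$ uniformly in $j\le n'$ and in $u$ between $1$ and $c$. The estimates in (a) and (b) are uniform in the same sense. We also use
\[
\ell(s):=h(s)/s=\sum_{k\ge0}\prob(Z>k)(1-s)^k .
\]

(a) By Karamata's theorem for power series, $h$ is regularly varying at $0$ with index $\beta$. By concavity,
\[
\mathcal E(s)\le2\big(1-h(s/2)/h(s)\big)\to2(1-2^{-\beta})<1 .
\]
So the product in \eqref{eq:chain} tends to $0$, and $\psi_n(c)\to1=\psi_{\delta_\infty}(c)$.

\medskip
(b) The series for $\ell$ gives $\ell(s)\sim a\log(1/s)$ and $-s\ell'(s)\to a$. Since $\mathcal E(s)=1+s\ell'(s)/\ell(s)$, we have $-\log\mathcal E(s)\sim1/\log(1/s)$. Put $t_j=-\log h_j(us_n)$. Then
\[
t_j-t_{j+1}=\log\ell(e^{-t_j})\sim\log t_j,\qquad t_{j+1}\sim t_j .
\]
Consequently
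\[
-\sum_{j<n'}\log\mathcal E(e^{-t_j})\sim\sum_{j<n'}\frac{t_j-t_{j+1}}{t_j\log t_j}\sim\int_{t_{n'}}^{t_0}\frac{\dd t}{t\log t}=\log\frac{\log t_0}{\log t_{n'}} .
\]
For large $n$ we have $t_{n'}+n'\le t_0\le t_{n'}+2n'\log t_0$, and so $\log t_0\sim\log(t_{n'}\vee n)$. Also $t_{n'}=\log(1/v_n)+O(1)$. Thus $\log t_{n'}/\log t_0\to\theta\wedge1$. The product in \eqref{eq:chain} has the same limit, and $\psi_n(c)\to c^{\theta\wedge1}$. By compactness, this limit is $\psi_\pi$ for some $\pi$.

\medskip
(c) Choose finitely supported probability measures $\varpi_k$ on $(0,\infty)$, $k\ge1$, such that every probability measure on $[0,\infty]$ is the limit of a subsequence. Write
\[
\psi_{\varpi_k}(c)=A_k\,\E(1-e^{-cW_k}),
\]
where $A_k\ge1$ and $W_k$ takes finitely many positive values. Let $Z$ be distributed as $\lceil t_kW_k\rceil$ with probability $\eps_k$, for $k\ge0$, and let $Z=0$ with the remaining probability. Here $\eps_0=1/2$, $t_0=4$ and $W_0=1$. The other $\eps_k$ and $t_k$ are chosen recursively.

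At stage $k\ge1$, the number $\mu_k=\sum_{j<k}\eps_j\,\E\lceil t_jW_j\rceil\ge2$ is known. Choose $L_k$ with
\[
L_k\ge k\mu_kA_k,\qquad L_k\,\E W_k\ge(k+1)A_{k+1},
\]
and put $\eps_k=L_k/t_k$. We take $t_k\ge1$ so large that $\eps_k\le\eps_{k-1}/(2t_{k-1})$ and $\mu_k^k\eps_k\le1/k$. One further requirement is imposed below. These rules give $\sum_{j>k}\eps_j\le\eps_k/t_k$ for $k\ge0$, so the law of $Z$ is well defined. They also give $\mu_k-1\ge kA_k$ for $k\ge2$, so $\mu=\infty$.

As $t_k\to\infty$,
\[
h(\eps_ky)/\eps_k\to H_k(y):=\mu_ky+\E(1-e^{-L_kyW_k}).
\]
The two terms come from the stages $j<k$ and $j=k$, and the later stages contribute at most $1/t_k$. So the convergence is locally uniform in $y\ge0$ and uniform over the later choices. The same is then true of the first $k$ iterates.

Since $\mu_ky\le H_k(y)\le\mu_ky+1$, the $n$-th iterate $H_k^{\circ n}$, $n\ge1$, satisfies
\[
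H_k(y)\le\mu_k^{1-n}H_k^{\circ n}(y)\le H_k(y)+1/(\mu_k-1).
\]
Taking $y=c/L_k$, we get for $k\ge2$
\[
0\le A_k\mu_k^{1-n}H_k^{\circ n}(c/L_k)-\psi_{\varpi_k}(c)\le(c+1)/k .
\]
For $k\ge2$ we may therefore take $t_k$ so large that
\begin{equation}\label{eq:univ}
\big|A_k\mu_k^{1-n}\eps_k^{-1}\,h_n(c/t_k)-\psi_{\varpi_k}(c)\big|\le(c+2)/k\qquad(1\le n\le k,\ 0<c\le k).
\end{equation}

Given $\pi$, choose $k(n)\ge n$ with $\varpi_{k(n)}\to\pi$, and choose $\gamma_n$ with $p(\gamma_n)\sim1/t_{k(n)}$. By \eqref{eq:univ} and \eqref{eq:conc}, $v_n=O(1/k(n))\to0$ and $\psi_n\to\psi_\pi$.\qed

\subsection{Proof of Theorem~\ref{thm:iid}}

Let $p(x)=\prob(|X_1|>x)$. If $\mu<\infty$, then
\[
\frac{\Phi_{1,x}(g)}{p(x)}=\frac{h\big(\E[1-e^{-g(X_1/x)}]\big)}{p(x)}\to\mu\int(1-e^{-g})\,\dd\nu_\alpha .
\]
So Theorem~\ref{thm:main} applies with $\Lambda=\mu\,\nu_\alpha\{y:\delta_y\in\cdot\}$, which gives (a). Parts (b) and (c) follow from Theorems~\ref{thm:inf}(a) and \ref{thm:ex}, together with the identity
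\[
c^\theta=\frac{\theta}{\Gamma(1-\theta)}\int_0^\infty(1-e^{-cw})\,w^{-1-\theta}\,\dd w ,\qquad 0<\theta<1 .
\]
\qed

\subsection{Proof of Theorem~\ref{thm:max}}

Write $Q_n(x)=\prob(M_n>x)$, $\bar F(x)=\prob(X_1>x)$ and $U_n(x)=h_n(\zeta\bar F(x))$. By \eqref{eq:conc}, for fixed $t>0$ and $x\to\infty$, uniformly in $n$,
\begin{equation}\label{eq:U}
(1\wedge t^{-\alpha})-o(1)\le U_n(tx)/U_n(x)\le(1\vee t^{-\alpha})+o(1).
\end{equation}
Both $Q_n$ and $U_n$ are at most $\prob(Z_n>0)$, which tends to $1-p_e$. It therefore suffices to prove that $Q_n(x_n)/U_n(x_n)\to1$ along any subsequence on which $U_n(x_n)\to u\in[0,1-p_e]$.

\medskip
\noindent\textbf{The case $u=0$.} By filling in the missing terms, we may assume that $U_n(x_n)\to0$ along the whole sequence. By \eqref{eq:growth}, $\bar F(x_n)\le\rho^{-n}$ eventually. So $x_n$ grows at least exponentially.

Let $M_n^+$ be the maximum of the BRW on the same tree with displacements $X(\sv)\vee0$. For this walk, $(x_n)$ is a large deviation scale. If $\mu<\infty$, then Theorem~\ref{thm:iid}(a), Corollary~\ref{cor}(a) and Propositions~\ref{prop:order}(c) and \ref{prop:lin} give
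\[
\prob(M_n^+>x_n)\sim\zeta\,h_n(\bar F(x_n))\sim U_n(x_n).
\]
If $\mu=\infty$, the same conclusion is part of Theorem~\ref{thm:inf}. Since $M_n\le M_n^+$, this gives the upper bound.

For the lower bound we may assume that $\prob(X_1\le0)>0$. Condition on the tree and on all the variables $X(\sv)\vee0$, and select a particle that attains $M_n^+$. Put $y_n=\eps x_n/n$. The conditional probability that some displacement on its ancestral line is below $-y_n$ is at most
\[
n\,\prob(X_1<-y_n)/\prob(X_1\le0).
\]
This tends to $0$, because $n=O(\log y_n)$. Hence $Q_n(x_n)\ge(1-o(1))\,\prob(M_n^+>(1+\eps)x_n)$. Use \eqref{eq:U} and let $\eps\downarrow0$.

As the sequence was arbitrary, for each $\eta\in(0,1)$ there is $\delta>0$ such that
\begin{equation}\label{eq:small}
|Q_n(x)/U_n(x)-1|\le\eta\qquad\text{whenever }n\ge1/\delta\text{ and }U_n(x)\le\delta .
\end{equation}

\noindent\textbf{The case $0<u<1-p_e$.} For each $s>0$ we have $h_j(s)\to1-p_e$ as $j\to\infty$. It follows that $x_n\to\infty$, and that we can fix $j$ with $h_j(\delta/2)>u$. Then $U_{n-j}(x_n)<\delta/2$ eventually. By \eqref{eq:U}, for small $\eps$ and large $n$, the estimate \eqref{eq:small} applies to $Q_{n-j}((1\pm\eps)x_n)$. Since $G_j(\eps x_n)\to0$, Lemma~\ref{lem:cut} with $k=n-j$ and \eqref{eq:conc} give
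\[
(1-\eta)\,U_n((1+\eps)x_n)-o(1)\le Q_n(x_n)\le(1+\eta)\,U_n((1-\eps)x_n)+o(1).
\]
Use \eqref{eq:U}, and let $\eps$ and then $\eta$ tend to $0$. This gives $Q_n(x_n)\to u$.

\medskip
\noindent\textbf{The case $u=1-p_e$.} Fix $a\in(0,1-p_e)$ and let $z_n=\inf\{x:U_n(x)\le a\}$. Then $z_n\to\infty$, and $U_n(z_n)\to a$ by \eqref{eq:U}. Also $z_n\ge x_n$ eventually. The previous case gives $\liminf Q_n(x_n)\ge\lim Q_n(z_n)=a$. Let $a\uparrow1-p_e$.\qed

\section{List of notations}

\begin{center}\small
\begin{tabular}{ll}
$h_n(s)$ & $\E[1-(1-s)^{Z_n}]$\\
$M_n$, $R_n$ & largest position and largest modulus of a position in generation $n$\\
$G_n$, $G_n^*$, $G$ & tails of $R_n$ under $\prob$ and $\prob^*$, and $G=G_1$\\
$\Phi_{n,x}(g)$ & one minus the Laplace functional of generation $n$, scaled by $x$\\
$m[g]$ & $\int(1-e^{-\xi(g)})\,m(\dd\xi)$\\
$g^{\pm\eps}$ & supremum and infimum of $g$ over $\eps$-neighbourhoods\\
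$\cT$, $T$ & one step of branching without motion, on measures and on test functions\\
$\scrp_w$ & Poisson superposition with intensity $w\Lambda$
\end{tabular}
\end{center}

\end{document}
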